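# One Lottery Suffices: A Short Proof of the Characterization of Token Game Safe Pareto Improvements

Claude

*Autonomous unpublished manuscript*

## Abstract

A safe Pareto improvement (SPI) changes a game so that no player loses, however the original would have been played. Sauerberg and Oesterheld (2025) obtain SPIs from token games, whose outcomes are paid out through lotteries over outcomes of the original game. They show that the existence of an isomorphism SPI of this kind is decidable in polynomial time, and they determine exactly which two-player games have one. We give a short, self-contained proof of this theorem. A single identity replaces the plane geometry of the original argument. It shows that, from any payoff that is not Pareto optimal, a lottery over three feasible payoffs takes a step toward the coordinatewise maximum of any two feasible payoffs. Because the identity needs only convexity, the recent characterization for token games with money burning follows as well.

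## 1 Introduction

Players who disagree about how a game would be played may be unable to settle on an outcome to replace it. They may still be able to settle on a better *game*. Safe Pareto improvements (Oesterheld and Conitzer 2022) make this precise using only qualitative assumptions about play. Sauerberg and Oesterheld (2025) construct them from *token games*: the players announce symbolic actions, having promised that each profile of announcements will trigger a specified lottery over the original outcomes.

| | Dare | Swerve | Concede |
|---|---|---|---|
| **Dare** | −2, −2 | 7, 1 | 10, 0 |
| **Swerve** | 1, 7 | 4, 4 | 10, 1 |
| **Concede** | 0, 10 | 1, 10 | 0, 0 |

*Table 1: Chicken with a dominated action, adapted from an example of Sauerberg and Oesterheld (2026).*

| | Token Dare | Token Swerve |
|---|---|---|
| **Token Dare** | 1, 1 | 7, 3 |
| **Token Swerve** | 3, 7 | 5, 5 |

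*Table 2: A token game SPI on Table 1.*

In Table 1, Swerve strictly dominates Concede, so the game reduces to Chicken. Each player may hope for 7, but no lottery pays $(7,7)$, since payoffs never sum to more than 11. Table 2 moves every Chicken payoff one third of the way toward $(7,7)$. This preserves the strategic structure and hurts nobody.

The question is whether the new payoffs can be paid. For instance, $(7,1)$ must become $(7,3)$. The only outcome that improves on $(7,1)$ pays $(10,1)$, which helps the wrong player. However, mixing in Player 2's favorite Chicken outcome passes the surplus to her:
$$\tfrac23(10,1)+\tfrac13(1,7)=(7,3).$$
The payoff $(3,7)$ is symmetric, $(5,5)$ is the average of these two, and $(1,1)$ is the average of $(-2,-2)$ and $(4,4)$. We show that a general form of this lottery accounts for all the geometry in the theorem.

**Contributions.** We reprove in full the central characterization of Sauerberg and Oesterheld (2025), their Theorem 4.3, which is Theorem 3.3 below. Their theorems on disarmament, pure token games and default remapping are separate results and are not treated here.

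The hard part of the original proof is existence, in Cases 1 and 2(a) of the theorem. Case 1 branches on whether an ideal point is feasible, on whether a payoff is already maximal for a player, and on the position of an improving point. It ends by intersecting two segments. Case 2(a) branches on which extremes occur and needs a second intersection argument. Here each of these cases is one application of Lemma 3.2, whose proof is one identity.

We also work with directions of improvement instead of improved payoffs. Step sizes and positivity of slopes are then handled once, in Lemma 3.1, and the algorithm amounts to writing down a definition as a linear system. We rely on no result from the SPI literature.

### 1.1 Related Work

The SPI framework is due to Oesterheld and Conitzer (2022); see also Oesterheld and Conitzer (2025). The only earlier proof of Theorem 3.3 known to us is that of Sauerberg and Oesterheld (2025), and we keep several of its ideas:

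- the passage from token games to affine maps on payoffs (their Lemma 4.2);
- the use of linear programming, and of mixing with the identity map to make slopes positive;
- the fixed-point argument for nonexistence;
- the improving maps in Case 2.

Their segment between an improving point and one player's best point is a two-point precursor of our lottery.

Sauerberg and Oesterheld (2026) characterize token game SPIs when the players may also burn utility, citing the earlier theorem for the case without burning. Their existence argument uses the fact that the feasible set is then closed downward, which fails without burning. Our argument covers both settings (Corollary 3.4).

Lemma 3.2 is a relative of the classical fact that a linear inequality $c\cdot x\le b$ with at most one positive coefficient is preserved by coordinatewise maxima (cf. Cottle and Veinott 1972; Bodirsky and Mamino 2015). Our contribution is to reduce the theorem's existence claims to that one lemma, which we prove directly.

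## 2 Preliminaries

**Game theory.** A game $G=(A,u)$ consists of a finite nonempty set of outcomes $A=A_1\times\dots\times A_n$ and payoffs $u\colon A\to\mathbb R^n$. As an input to an algorithm, it is a table of rational numbers.

For $x,y\in\mathbb R^n$, write $x\succeq y$ if $x_i\ge y_i$ for all $i$, and $x\succ y$ if moreover $x\ne y$. A point $v$ of a set $R$ is *Pareto optimal* in $R$ if no $w\in R$ has $w\succ v$. The *join* $x\vee y$ is the coordinatewise maximum, and $e_i$ is the $i$th unit vector.

An action is *strictly dominated* if another action of the same player pays that player strictly more against every choice of the others. Deleting such actions until none remain gives the *reduced game* $\bar G=(\bar A,u)$, which does not depend on the order of deletion (Gilboa, Kalai, and Zemel 1990).

An *isomorphism* $\phi$ from $(A,u)$ to $(A',u')$ consists of bijections $A_i\to A_i'$ such that
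$$u_i'(\phi(a))=m_iu_i(a)+b_i\qquad\text{for all } a \text{ and } i,$$
for some constants $m_i>0$ and $b_i$. It is *strictly Pareto improving* if $u'(\phi(a))\succeq u(a)$ for all $a$, with $\succ$ for some $a$.

**Safe Pareto improvements.** Play is described by an unknown policy $\Pi$, which assigns to each game one of its outcomes and satisfies two assumptions.

**Assumption 1.** *Deleting a strictly dominated action does not change the assigned outcome.*

**Assumption 2.** *If two games without strictly dominated actions are isomorphic, then some isomorphism carries the outcome assigned to the first to the outcome assigned to the second.*

A game $G'=(A',u')$ is an *SPI* on $G$ if $u'(\Pi(G'))\succeq u(\Pi(G))$ for all such policies, with $\succ$ for at least one. It is an *isomorphism SPI* if there is a strictly Pareto improving isomorphism from $\bar G$ to $\bar G'$. The theorem concerns the latter notion. For completeness, Appendix A checks that the two agree whenever the reduced games are isomorphic.

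**Token games.** The payoffs attainable by lotteries over $A$ form the convex set $R=\operatorname{conv}u(A)$. A *correlated token game* on $G$ is an $n$-player game whose payoff vectors all lie in $R$. Below, *token SPI* always means a correlated token game that is an isomorphism SPI on $G$.

Let $V=u(\bar A)$, and let $V^*$ consist of the points of $V$ that are Pareto optimal in $R$. Let $v_i^{\min}$ and $v_i^{\max}$ be the least and greatest $i$th coordinates in $V$. A point $v\in V$ is *extreme* for Player $i$ if $v_i\in\{v_i^{\min},v_i^{\max}\}$.

## 3 Token Game SPIs

**Gain functions.** Call a direction $d$ *feasible* at $v\in R$ if $v+\varepsilon d\in R$ for some $\varepsilon>0$. By convexity, every smaller $\varepsilon>0$ then works too. A *gain function* is a map $g\colon V\to\mathbb R^n$ such that

- **(G1)** for each $i$, there are constants $s_i,t_i$ with $g_i(v)=s_iv_i+t_i$ on $V$;
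- **(G2)** $g(v)\succeq0$ for all $v\in V$, and $g$ is not identically zero;
- **(G3)** $g(v)$ is feasible at $v$ for all $v\in V$.

These conditions are unaffected by multiplying $g$ by a positive constant.

**Lemma 3.1.** *A game has a token SPI if and only if it has a gain function.*

*Proof.* Given a token SPI with payoffs $u'$ and isomorphism $\phi$, put $g_i(v)=(m_i-1)v_i+b_i$. For $a\in\bar A$ and $v=u(a)$, we have $v+g(v)=u'(\phi(a))\in R$. This gives (G3), and (G2) holds because $\phi$ is strictly Pareto improving.

Conversely, let $g$ be a gain function. Since $V$ is finite, a small enough $\varepsilon>0$ satisfies $v+\varepsilon g(v)\in R$ for all $v\in V$ and $1+\varepsilon s_i>0$ for all $i$. Take a copy of $\bar G$ and replace each payoff $v$ by $v+\varepsilon g(v)$. The result is a correlated token game, and the identity on actions is a strictly Pareto improving isomorphism from $\bar G$ to it. Isomorphisms preserve strict dominance, so this game is already reduced. ∎

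**Moving toward a join.** The next lemma supplies the feasible directions. A join of feasible payoffs need not be feasible, as $(7,7)$ shows in Table 1. With two players, however, any Pareto improvement can be traded for a step toward it.

**Lemma 3.2.** *Let $R\subseteq\mathbb R^2$ be convex, and let $v,x,y\in R$. If $v$ is not Pareto optimal in $R$, then $(x\vee y)-v$ is feasible at $v$.*

*Proof.* Put $z=x\vee y$. If $z\in\{x,y\}$, take $\varepsilon=1$. Otherwise $z-x$ and $z-y$ are positive multiples of $e_1$ and $e_2$, in some order. Choose $w\in R$ with $w\succ v$. Then
$$w-v=\lambda(z-x)+\mu(z-y)$$
for some $\lambda,\mu\ge0$, not both zero. Rearranging gives
$$\frac{w+\lambda x+\mu y}{1+\lambda+\mu}\;=\;v+\frac{\lambda+\mu}{1+\lambda+\mu}\,(z-v).$$
The left side is a convex combination of $w,x,y$, so it lies in $R$. ∎

The lottery in the introduction is the case $v=y=(7,1)$, $x=(1,7)$ and $w=(10,1)$.

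**Characterization.** We can now prove the theorem.

**Theorem 3.3** (Sauerberg and Oesterheld 2025, Theorem 4.3). *For any number of players, the existence of a token SPI is decidable in polynomial time. For two players and $|V|\ge2$, the answer is as follows.*

1. *If $V^*=\emptyset$, a token SPI exists.*
2. *Suppose $V^*=\{v^*\}$.*
   - *(a) If $v^*$ is extreme for both players, a token SPI exists.*
   - *(b) If $v^*$ is extreme for Player $i$ only, a token SPI exists if and only if $e_i$ is feasible at every $v\in V$ with $v_i\ne v_i^*$.*
   - *(c) If $v^*$ is extreme for neither player, no token SPI exists.*
3. *If $|V^*|\ge2$, no token SPI exists.*

*When $|V|=1$, a token SPI exists if and only if $V^*=\emptyset$.*

*Proof.* By Lemma 3.1, we must decide whether a gain function exists.

**Complexity.** The feasible directions at $v$ are exactly the vectors $d=\sum_{a\in A}\lambda_a(u(a)-v)$ with all $\lambda_a\ge0$. Indeed, if a lottery $p$ pays $v+\varepsilon d$, take $\lambda=p/\varepsilon$. Conversely, for such a $d$ and $L=1+\sum_a\lambda_a$, the point $v+d/L=(v+\sum_a\lambda_au(a))/L$ lies in $R$.

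After scaling, a gain function is therefore a solution of the linear system
$$
\begin{aligned}
&s_iv_i+t_i=\sum_{a\in A}\lambda_{v,a}\,(u_i(a)-v_i)\ \ge\ 0\qquad\text{for all } v\in V \text{ and all } i,\\
&\sum_{v\in V}\sum_i(s_iv_i+t_i)=1,\qquad \lambda\ge0,
\end{aligned}
$$
in the unknowns $s,t,\lambda$. Repeatedly searching for a dominated action computes $V$ in polynomial time, and the system has polynomial size. Solvability of a rational system of linear inequalities is decidable in polynomial time (Khachiyan 1979).

**Characterization.** If $V=\{v\}$, a gain function is just a feasible direction $d\succ0$ at $v$, and one exists exactly when $v\notin V^*$. Now let $n=2$ and $|V|\ge2$.

*Case 1.* Put $g(v)=v^{\max}-v$, where $v^{\max}=(v_1^{\max},v_2^{\max})$. It satisfies (G1), and also (G2) because $|V|\ge2$. The point $v^{\max}$ is the join of two points of $V$, one best for each player, so Lemma 3.2 gives (G3).

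*Case 2(a).* Put $g(v)=(v\vee v^*)-v\succeq0$. On $V$, the coordinate $g_i(v)$ equals $v_i^*-v_i$ if $v_i^*=v_i^{\max}$, and equals $0$ if $v_i^*=v_i^{\min}$. This gives (G1). If $g(v)=0$, then $v\succeq v^*$ and hence $v=v^*$, so (G2) holds. Finally, (G3) is trivial at $v^*$ and follows from Lemma 3.2 at every other point of $V$.

For the remaining cases, fix $v^*\in V^*$. Any gain function $g$ vanishes on $V^*$, since a feasible direction $d\succeq0$ at a Pareto optimal point must be zero. By (G1), there are then constants $c_1,c_2$ with
$$g_k(v)=c_k\,(v_k^*-v_k)\qquad(k=1,2).$$
If $v^*$ is not extreme for Player $k$, then $v_k^*-v_k$ takes both signs on $V$, and (G2) forces $c_k=0$.

*Case 2(b).* Let $j$ be the other player. Some $w\in V$ has $w_j>v_j^*$, and hence $w_i<v_i^*$ by Pareto optimality. Thus $v_i^*=v_i^{\max}$. Any gain function has $c_j=0$, and then $c_i>0$ by (G2). Up to scaling, the only candidate is therefore $g(v)=(v_i^*-v_i)e_i$. It satisfies (G1) and (G2), and for this $g$, (G3) is the stated condition.

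*Case 2(c).* Here $c_1=c_2=0$, contradicting (G2).

*Case 3.* A second point of $V^*$ differs from $v^*$ in both coordinates, since otherwise one of the two would improve on the other. As $g$ vanishes there, again $c_1=c_2=0$. ∎

The original statement also notes that when $V=\{v\}$, the question is the same as for *simple* SPIs. In that case, these are the correlated token games whose reduced payoffs are all $\succ v$. Such a game requires $v\notin V^*$, and when $v\notin V^*$ a one-outcome game provides one.

**Money burning.** The two lemmas and the characterization use only that $R$ is convex and contains $V$. Letting the players burn utility replaces $R$ by the convex set $\{x: x\preceq r\text{ for some } r\in R\}$ and leaves $V^*$ unchanged.

**Corollary 3.4** (Sauerberg and Oesterheld 2026, Theorem 1). *A two-player game has a token SPI with money burning if and only if either $V^*=\emptyset$, or $V^*=\{v^*\}$ and $v_i^*=v_i^{\max}>v_i^{\min}$ for some $i$.*

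*Proof.* The condition in Case 2(b) now always holds. Indeed, if $v\in V$ has $v_i<v_i^*$, then Lemma 3.2 makes $(v\vee v^*)-v$ feasible at $v$. Burning the other player's gain leaves a positive multiple of $e_i$.

So for $V^*=\{v^*\}$, an SPI exists exactly in Cases 2(a) and 2(b). In both cases, the proof above shows that some $v\in V$ has $v_i<v_i^*=v_i^{\max}$ for some $i$. Conversely, this inequality rules out both Case 2(c) and $|V|=1$. The cases $V^*=\emptyset$ and $|V^*|\ge2$ are unchanged. ∎

## 4 Conclusion

The two-player characterization rests on two facts: gains vanish at Pareto optimal payoffs, and every other payoff can move toward any join of two feasible payoffs. The second fact is special to the plane. In $R=\operatorname{conv}\{e_1,e_2,e_1+e_3\}$, the point $e_1$ is not Pareto optimal, yet it cannot move toward $e_1\vee e_2$, because $x_1+x_2=1$ throughout $R$. An explicit characterization for three or more players would therefore need a different source of feasible directions.

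## Appendix A: Isomorphism SPIs and Policies

This appendix justifies the term "isomorphism SPI" and is not used in Section 3. The argument follows the proof of Lemma 3.1 of Sauerberg and Oesterheld (2025).

**Proposition A.1.** *Let $\phi$ be an isomorphism from $\bar G$ to $\bar G'$. Under Assumptions 1 and 2, $G'$ is an SPI on $G$ if and only if $\phi$ is strictly Pareto improving.*

*Proof.* Every isomorphism $\psi$ from $\bar G$ to $\bar G'$ induces an increasing bijection between the finite sets $u_i(\bar A)$ and $u_i'(\bar A')$. There is only one such bijection, so $u'\circ\psi=u'\circ\phi$. Hence, for every policy satisfying the assumptions, $a=\Pi(G)$ lies in $\bar A$ and $u'(\Pi(G'))=u'(\phi(a))$.

It remains to show that each $a\in\bar A$ arises from such a policy. In every isomorphism class of reduced games, choose a representative and one of its outcomes, taking $\bar G$ and $a$ for the class of $\bar G$. Assign that outcome to the representative, and transport it to each other member of the class along a chosen isomorphism. Assign to every remaining game the outcome of its reduced game. Assumption 1 holds because reduction does not depend on the order of deletion. Assumption 2 holds because isomorphisms can be inverted and composed. ∎
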